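\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remk}{Remark}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\tsp}{\tau^{(\mathrm{sp})}}
\newcommand{\tbh}{\tau^{(\mathrm{bh})}}

\begin{document}
\sloppy
\title{Fundamental Limits of Cooperative Transmission in Random Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coordinated Multi-Point (CoMP) transmission with flexible message assignments is studied for typical network topologies. For networks in which every node has $\Delta$ links, and messages may be split, an explicit tradeoff between backhaul load and per user Degrees of Freedom (DoF) is shown to be achievable on every topology. No code, linear or not, does better on any topology without short cycles. This determines the exact tradeoff of large random regular networks, for every $\Delta$ and every load $B$. The gap to one DoF per user, which is about $1/(4B)$ in Wyner's linear network, is of order $1/\log B$ as soon as $\Delta\geq3$. Dynamic networks with link erasure probability $p$ are then considered, with each message available at $M$ transmitters. In the absence of short cycles, the per user DoF tends to $k/(k+1)$ when $\Delta^{k-1}\ll M\ll\Delta^k$, and one message assignment attains this limit for all $p<1$. Finally, for the fully connected network with any fixed $0<p<1$, no fixed $M$ raises the asymptotic per user DoF above $1/2$. This answers a question of El Gamal, Annapureddy and Veeravalli for every positive erasure probability. The case $p=0$ remains open.
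\end{abstract}

\section{Introduction}
A backhaul that delivers a message to several transmitters lets them cancel the interference that the message causes. The basic question is how much backhaul is needed to remove a given share of the interference. It has been answered for Wyner's linear network, where each transmitter reaches two receivers. There the per user Degrees of Freedom (DoF) equals $\frac{2M}{2M+1}$ if each message is available at $M$ transmitters~\cite{EAV}, and $\frac{4B-1}{4B}$ under an integer average load $B$~\cite{EV}.

Seyfi, Karacora and El Gamal~\cite{SKE} proposed to extend this theory to dynamic networks, whose links are erased at random after the messages have been assigned. For the linear network they solved the case $M=1$, found the best zero-forcing scheme for a given assignment with $M=2$, and showed that no assignment is optimal at all erasure probabilities.

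A chain is a very special topology, and one would like to know what cooperation is worth in a typical one. We give three answers.
\begin{enumerate}
\item For regular networks of any degree without short cycles, and hence for random regular networks, we find the exact tradeoff between DoF and backhaul load when messages may be split (Theorem~\ref{thm:load}). For every cooperation order, we find the largest DoF that such a network can have (Theorem~\ref{thm:order}).
\item For sparse dynamic networks of large degree $\Delta$, the per user DoF is a staircase in $\log M/\log\Delta$, with steps $\frac12,\frac23,\frac34,\ldots$ (Theorems~\ref{thm:stair} and~\ref{thm:sparse}).
\item For dense dynamic networks, a bounded cooperation order gives nothing beyond $\frac12$ (Theorem~\ref{thm:dense}).
\end{enumerate}
All the upper bounds are information-theoretic.

\subsection{Motivating Example}
Let every node have three links. Color the links with colors $1,2,3$ so that each node sees each color once, and pick distinct numbers $z_1,z_2,z_3$. Suppose for the moment that signals are rational functions of a variable $x$, and that a link of color $c$ divides by $x-z_c$. Each transmitter uses the six directions $(x-z_c)^{-1}$ and $(x-z_c)^{-2}$.

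A received signal has poles of order at most three at $z_1,z_2,z_3$, and its three residues add up to zero. It therefore lies in a space of dimension eight. The receiver ignores the residues and reads the other six coefficients. A symbol sent along $(x-z_c)^{-1}$ produces a double pole over the link of color $c$ and only simple poles elsewhere, so it disturbs nobody. A symbol sent along $(x-z_c)^{-2}$ produces a triple pole at its destination and double poles at two other receivers. Two more transmitters can cancel those double poles with signals of the first kind. Thus $\frac68$ DoF per user is achieved with at most three transmitters per symbol.

We will see that generic channel coefficients can imitate these links, and that $\frac34$ cannot be exceeded if the network has no cycle of length at most six. Further gains are costly. A load of $5$ gives $0.95$ DoF per user in Wyner's network, while a typical network with three links per node needs a load above $1000$.

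\subsection{Document Organization}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:comp} treats regular networks without erasures and develops the coding scheme and the converse. Section~\ref{sec:dynamic} applies them to dynamic networks, and Section~\ref{sec:conclusion} concludes.

\subsection{Related Work}
Cancellation along a chain of cooperating transmitters appears in~\cite{LSW}, and flexible assignments were developed in~\cite{EAV,EV,BEV}. For the fully connected network,~\cite{EAV} asks whether some fixed $M$ gives more than $\frac12$ DoF per user. The answer is shown there to be negative for $M=2$ and for local cooperation, and the upper bounds $\frac58$ for $M=3$ and $\frac{M-1}{M}$ for $M\geq2$ are proved. Wang, Jafar, Shamai and Wigger~\cite{WJSW} observed that missing links can lower the DoF of a cooperative network. Theorem~\ref{thm:dense} rests on an effect of this kind.

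Our scheme uses the monomial beams of Cadambe and Jafar~\cite{CJ}. Reading desired symbols from the poles of a rational function is the idea behind cross subspace alignment~\cite{JSJ,JJ}. Removing aligned interference one layer at a time is related to cooperation alignment~\cite{NMC}, where the backhaul carries processed signals. Splitting messages among different transmit sets is standard in cache-aided networks~\cite{MN}.

Without cooperation and on the complete graph, our formula reduces to the X network result of~\cite{CJX}, and Lemma~\ref{lem:tree} generalizes the outer bound of that paper. The weights in that lemma come from Edmonds' greedy construction for submodular functions~\cite{Edmonds}.

\section{System Model and Notation}\label{sec:model}
There are $K$ transmitters and $K$ receivers, each with one antenna. The topology is a bipartite graph $G$. We write $u\sim r$ if transmitter $u$ is linked to receiver $r$, and put $\cN_r=\{u:u\sim r\}$ and $[k]=\{1,\ldots,k\}$. The network is \emph{$\Delta$-regular} if every node has $\Delta$ links, and its \emph{girth} is the length of its shortest cycle.

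\subsection{Channel Model}
In time slot $t$, receiver $r$ observes
\begin{equation}
Y_r(t)=\sum_{u\sim r}H_{r,u}(t)X_u(t)+Z_r(t),
\end{equation}
where the noise is standard complex Gaussian and each transmitter has average power at most $P$. The coefficients are i.i.d.\ over links and slots, with a continuous distribution supported on $0<h_0\leq|H|\leq h_1<\infty$. All nodes know them. The nodes may also share randomness that is independent of the messages, which we count as part of the channel state. Our schemes use the state causally, and our converses allow noncausal knowledge.

In a \emph{dynamic} network, each link of $G$ is erased independently with probability $p$ for a whole coding block, as in~\cite{SKE}. The surviving graph is denoted by $G_p$.

\subsection{Message Assignment}
The messages consist of finitely many independent \emph{parts} $W_j$, $j\in\cJ$. Part $j$ has a destination $r_j$ and is available at a transmit set $\cT_j$. We let $\cJ_r=\{j:r_j=r\}$ and $\cC_u=\{j:u\in\cT_j\}$. The signal of transmitter $u$ is an arbitrary function of the channel state and the parts in $\cC_u$.

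The \emph{cooperation order} is $\max_j|\cT_j|$. An assignment is \emph{unsplit} if each receiver has a single part, which is the setting of~\cite{EAV,SKE}.

\subsection{Degrees of Freedom}
A DoF vector $(d_j)$ is achievable if it is a limit of achievable rate vectors divided by $\log P$, as $P\to\infty$. Write $d(J)=\sum_{j\in J}d_j$. The per user DoF is $d(\cJ)/K$, and the \emph{backhaul load} is the normalized traffic $\frac1K\sum_jd_j|\cT_j|$. We denote the supremum of the per user DoF by
\begin{itemize}
\item $\tau(G,M)$ for unsplit assignments of cooperation order at most $M$,
\item $\tsp(G,M)$ for all assignments of cooperation order at most $M$,
\item $\tbh(G,B)$ for all assignments, with backhaul load at most $B$.
\end{itemize}
For a dynamic network, $\tau_p(G,M)$ is the best average per user DoF of an unsplit assignment that is fixed before the erasures occur. Clearly
\[
\tau_p(G,M)\leq\mathbb E\,\tau(G_p,M)\leq\mathbb E\,\tsp(G_p,M).
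\]

\subsection{Tree Parameters}
For $\Delta\geq2$, let $D=\Delta-1$, $b_0=0$ and $b_{k+1}=1+Db_k$. Thus $b_k=1+D+\cdots+D^{k-1}$. Let $g=g_\Delta$ be the piecewise linear function with $g(b_k)=k$. It is concave, and
\begin{equation}\label{eq:g}
g(1+Ds)=g(s)+1,\qquad s\geq0.
\end{equation}
Finally, let $\tau^*_\Delta(B)$ be the piecewise linear function through the points $(B_k,\tau_k)$, $k\geq0$, where
\begin{equation}\label{eq:corner}
B_k=\frac{\Delta(b_1+\cdots+b_k)}{\Delta k+D},\qquad \tau_k=\frac{\Delta k}{\Delta k+D}.
\end{equation}

\section{Coordinated Multi-Point Transmission in Regular Networks}\label{sec:comp}

\subsection{A scheme for every topology}
Let $E_1,\ldots,E_m$ be disjoint perfect matchings of $G$. Put $\cT(r,c,0)=\emptyset$ and
\begin{equation}\label{eq:sets}
\cT(r,c,l)=\{u\}\cup\bigcup_{r'\sim u,\ r'\neq r}\cT(r',c,l-1),
\end{equation}
where $u$ is the partner of $r$ in $E_c$. These sets increase with $l$. If each transmitter has at most $\Delta$ links, then $|\cT(r,c,l)|\leq b_l$.

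\begin{lem}\label{lem:scheme}
Let $\iota=1$ if the matchings contain all links, and $\iota=0$ otherwise. Give receiver $r$ one part for each $(c,l)\in[m]\times[k]$, with transmit set $\cT(r,c,l)$. Then all parts can simultaneously achieve $\frac{1}{m(k+1)-\iota}$ DoF each.
\end{lem}
\begin{proof}
We first solve the problem on a formal channel, and then realize that channel.

Give link $e$ the color $c(e)=c$ if $e\in E_c$, and the color $0$ if it is in no matching. Fix distinct complex numbers $z_0,\ldots,z_m$. Take an indeterminate $x$ and one indeterminate $\gamma_e$ per link, and let $\Lambda$ be the ring of Laurent polynomials in the $\gamma_e$. In the formal channel, link $e$ multiplies by $\gamma_e/(x-z_{c(e)})$.

Inputs are $\Lambda$-linear combinations of the functions $(x-z_c)^{-l}$ with $(c,l)\in[m]\times[k]$. Outputs then lie in $F\otimes\Lambda$. Here $F$ is the space of rational functions of $x$ that are $O(x^{-2})$ at infinity, have poles of order at most $k+1$ at $z_1,\ldots,z_m$ and at most $1-\iota$ at $z_0$, and have no other poles. By partial fractions,
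\[
\dim F=m(k+1)+(1-\iota)-1=m(k+1)-\iota.
\]
For $(c,l)\in[m]\times[k]$, call the coefficient of $(x-z_c)^{-l-1}$ in the output of receiver $r$ the \emph{reading} $(r,c,l)$.

We claim that there is an input $v^{r,c,l}$, supported on $\cT(r,c,l)$, for which reading $(r,c,l)$ is $1$ and all other readings in the network are $0$. Use induction on $l$. Let $u$ be the partner of $r$ in $E_c$, and let it send $\gamma_{r,u}^{-1}(x-z_c)^{-l}$. Receiver $r$ gets $(x-z_c)^{-l-1}$. Any other receiver $r'\sim u$ is reached over a link of some color $c'\neq c$, and gets a multiple of $(x-z_c)^{-l}(x-z_{c'})^{-1}$. Its only nonzero readings are $(r',c,i)$ with $i<l$. Subtracting the corresponding multiples of $v^{r',c,i}$ proves the claim.

Let $\Gamma_N$ be the set of monomials in the $\gamma_e$ with all exponents in $[-N,N]$. Part $(r,c,l)$ sends one symbol along $\mu v^{r,c,l}$ for each $\mu\in\Gamma_N$. These symbols are exactly the coefficients of reading $(r,c,l)$. For a constant $\nu$ that does not depend on $N$, every output lies in $F\otimes\operatorname{span}\Gamma_{N+\nu}$, a space of dimension $n_0=|\Gamma_{N+\nu}|\dim F$.

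Now use $n_0$ slots of the actual channel. Draw the shared variables $x(t)$ independently and uniformly from a circle that avoids the $z_c$, and set
\[
\gamma_e(t)=H_e(t)\bigl(x(t)-z_{c(e)}\bigr).
\]
Each transmitter sends its formal input evaluated at $(x(t),\gamma(t))$. The precoding coefficients are bounded, and each receiver observes its formal output evaluated at the same point, plus noise.

A nonzero element of the output space becomes a nonzero rational function of $(x(t),H(t))$, so it vanishes with probability zero. Hence each slot almost surely lowers by one the dimension of the subspace that vanishes in all slots so far. The $n_0$ evaluations therefore determine the formal output. Each symbol is thus received without interference, in noise whose variance is almost surely finite and independent of $P$. Coding over many such groups of slots gives each part $|\Gamma_N|/n_0$ DoF, which tends to $1/\dim F$ as $N\to\infty$.
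\end{proof}

With $m=1$, the whole message of $r$ can be assigned to $\cT(r,1,k)$. So one perfect matching suffices for an unsplit assignment of cooperation order at most $b_k$ to achieve $\frac{k}{k+1}$ DoF per user.

\subsection{Information-theoretic upper bound}
Fix any topology, any assignment and any achievable DoF vector. Transmitters without links may be removed from all transmit sets. Let
\[
a_r=1-d(\cJ_r)\geq0
\]
be the room left for interference at receiver $r$. The next lemma contains everything we need to know about the channel.

\begin{lem}\label{lem:info}
There are numbers $f_S(J)$, for sets $S$ of transmitters and $J\subseteq\cJ$, with the following properties. We write $f_u=f_{\{u\}}$, and $f_S(j|J)=f_S(J\cup\{j\})-f_S(J)$ for $j\notin J$.
\begin{enumerate}
\item[(a)] $f_S(\emptyset)=f_\emptyset(J)=0$. The increment $f_S(j|J)$ is nonnegative, nonincreasing in $J$, and nondecreasing in $S$.
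\item[(b)] $f_u(J)=f_u(J\cap\cC_u)\leq1$. The map $S\mapsto f_S(J)$ is submodular. In particular $f_S(J)\leq\sum_{u\in S}f_u(J)$, and equality holds if no two transmitters of $S$ share a part.
\item[(c)] $f_{\cN_r}(j|J)\geq d_j$ whenever $r_j=r$.
\item[(d)] $f_{\cN_r}(J)-f_{\cN_r\setminus\{u\}}(J)\leq a_r+d(J\cap\cJ_r)$ whenever $u\sim r$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a sequence of codes, with block lengths $n$, powers $P\to\infty$ and vanishing error probabilities, that attains the DoF vector. All information quantities are conditioned on the channel state, and $O(n)$ terms are uniform in $P$. Let $V_u=X_u^n+Z'_u$, where the $Z'_u$ are independent white Gaussian noises of variance $h_0^{-2}$. Put
\[
F_S(J)=I(W_J;V_S|W_{J^c})=h(V_S|W_{J^c})-h(Z'_S).
\]
Along a subsequence, all the bounded ratios $F_S(J)/(n\log P)$ converge. Call the limits $f_S(J)$.

By the chain rule and the independence of the parts,
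\[
F_S(J\cup\{j\})-F_S(J)=I(W_j;V_S,W_A),\qquad A=(J\cup\{j\})^c.
\]
This gives (a). Property (b) follows from the entropy expression for $F_S(J)$, the power constraint, and the fact that $X_u^n$ depends only on the parts in $\cC_u$.

Let $\tilde Y_r=\sum_{u\sim r}H_{r,u}V_u$, slot by slot. This is the noiseless received signal plus Gaussian noise whose variance is bounded and at least $1$. We have
\[
I(W_j;Y_r^n|V_{\cN_r},W_A)\leq h(Y_r^n-\tilde Y_r)-h(Z_r^n)=O(n).
\]
Thus $I(W_j;V_{\cN_r},W_A)\geq I(W_j;Y_r^n)-O(n)$, and Fano's inequality gives (c).

Given $V_{\cN_r\setminus\{u\}}$, the signals $V_u$ and $\tilde Y_r$ differ by a shift and a scaling that is bounded above and below. Also, $\tilde Y_r$ is a stochastically degraded version of $Y_r^n$. Hence
\begin{align*}
F_{\cN_r}(J)-F_{\cN_r\setminus\{u\}}(J)&\leq h(\tilde Y_r|W_{J^c})+O(n)\\
&\leq I(W_J;Y_r^n|W_{J^c})+O(n)\\
&\leq H(W_{J\cap\cJ_r})+h(Y_r^n|W_{\cJ_r})+O(n).
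\end{align*}
Finally $h(Y_r^n|W_{\cJ_r})\leq n\log P-I(W_{\cJ_r};Y_r^n)+O(n)$, and Fano's inequality gives (d).
\end{proof}

Let $G_j$ be the subgraph formed by all links of the transmitters in $\cT_j$. It is a forest if the girth exceeds $2|\cT_j|$. Let $\cJ^0\subseteq\cJ$ be any set of parts for which $G_j$ is a forest. Root each component of $G_j$ at a receiver, and choose $r_j$ as the root if it lies in the component. For $j\in\cJ^0$ and $u\in\cT_j$, define
\begin{itemize}
\item $s_j(r)$, the number of transmitters that are descendants of $r$ in $G_j$ (zero if $r\notin G_j$);
\item $\pi_j(u)$, the receiver that is the parent of $u$ in $G_j$;
\item $\sigma_j(u)=s_j(\pi_j(u))$.
\end{itemize}
The subtrees below the children of $u$ are disjoint, so
\begin{equation}\label{eq:size}
1+\sum_{r\sim u,\ r\neq\pi_j(u)}s_j(r)\leq\sigma_j(u)\leq|\cT_j|.
\end{equation}

The next lemma is the main step. It divides the signal space of each transmitter among the parts, so that an arbitrary code obeys the counting constraints of a zero-forcing scheme.

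\begin{lem}\label{lem:tree}
There are weights $w_{u,j}\geq0$, for $j\in\cJ^0$ and $u\in\cT_j$, with $\sum_jw_{u,j}\leq1$ and the following property. Let $\lambda_r(s)$ be the sum of the $w_{u,j}$ with $\pi_j(u)=r$ and $\sigma_j(u)\leq s$. Then, for every integer $s\geq0$,
\begin{align}
\sum_{j:\ s_j(r)\leq s}w_{u,j}&\leq a_r+\lambda_r(s)&&\text{for every link }u\sim r,\label{eq:link}\\
\sum_{j\in\cJ_r\cap\cJ^0:\ s_j(r)\leq s}d_j&\leq\lambda_r(s)&&\text{for every receiver }r.\label{eq:rate}
\end{align}
\end{lem}
\begin{proof}
Number the parts. At transmitter $u$, order $\cC_u\cap\cJ^0$ lexicographically by $(\sigma_j(u),j)$. At receiver $r$, order $\cJ^0$ lexicographically by $(s_j(r),j)$. Let $P_{u,j}$ and $P_{r,j}$ be the sets of parts that precede $j$ in these orders, and define
\[
w_{u,j}=f_u(j|P_{u,j}).
\]
By (a) and (b), the weights at $u$ add up to $f_u(\cJ^0)\leq1$. Adding the elements of any $J\subseteq\cJ^0$ in the order of $u$, and using (a), also gives
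\begin{equation}\label{eq:greedy}
f_u(J)\geq\sum_{j\in J\cap\cC_u}w_{u,j}.
\end{equation}

The two orders are compatible. By~\eqref{eq:size}, $s_i(r)\leq\sigma_i(u)$ whenever $u\in\cT_i$ and $u\sim r$. If $\pi_j(u)=r$, then equality holds for $i=j$. In that case $P_{u,j}\subseteq P_{r,j}$, and therefore
\begin{equation}\label{eq:child}
f_u(j|P_{r,j})\leq w_{u,j}.
\end{equation}

Fix $r$ and $s$. The set $J=\{j\in\cJ^0:s_j(r)\leq s\}$ is an initial segment of the order of $r$, so
\[
\sum_{u\sim r}f_u(J)-f_{\cN_r}(J)=\sum_{j\in J}\Bigl[\sum_{u\in\cN_r\cap\cT_j}f_u(j|P_{r,j})-f_{\cN_r}(j|P_{r,j})\Bigr].
\]
Each $u\in\cN_r\cap\cT_j$ is either a child or the parent of $r$ in $G_j$. The terms of the children are bounded by~\eqref{eq:child}. There is at most one parent, and by (a) its term is at most $f_{\cN_r}(j|P_{r,j})$. If $r_j=r$, there is no parent, and $f_{\cN_r}(j|P_{r,j})\geq d_j$ by (c). It follows that
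\begin{equation}\label{eq:tc}
\sum_{u\sim r}f_u(J)-f_{\cN_r}(J)\leq\lambda_r(s)-d(J\cap\cJ_r).
\end{equation}
The left side is nonnegative by (b), which proves~\eqref{eq:rate}. For a link $u\sim r$, properties (b) and (d) give
\[
f_{\cN_r}(J)-\sum_{u'\sim r,\ u'\neq u}f_{u'}(J)\leq a_r+d(J\cap\cJ_r).
\]
Adding this to~\eqref{eq:tc} yields $f_u(J)\leq a_r+\lambda_r(s)$. With~\eqref{eq:greedy}, this proves~\eqref{eq:link}.
\end{proof}

We now add these inequalities over the network. The parameter $\theta$ below is zero for a regular network, and will later account for erasures.

\begin{lem}\label{lem:sum}
Suppose that $G$ has a subgraph $G'$ with $(1-\theta)\Delta K$ links and all degrees at most $\Delta$. Let $\phi$ be concave and nondecreasing on $[0,\infty)$, with $\phi(0)=0$ and $\phi(s)=\Phi$ for large $s$. Let $\psi\geq0$ be nonincreasing, with
\[
\psi(s)\leq\phi(s)-\phi\Bigl(\frac{s-1}{D}\Bigr)\qquad\text{for }1\leq s\leq\max_{j\in\cJ^0}|\cT_j|.
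\]
Then, with $\tau=d(\cJ)/K$,
\begin{equation}\label{eq:sum}
\frac1K\sum_{j\in\cJ^0}d_j\,\psi(|\cT_j|)\leq\frac{\Delta}{D}\,\Phi\,(1-\tau+\theta).
\end{equation}
\end{lem}
\begin{proof}
Let $\bar\phi=\Phi-\phi$, which is nonnegative, nonincreasing and convex. Multiply~\eqref{eq:link} by $\phi(s+1)-\phi(s)$, and sum over $s\geq0$ and over the links of $G'$. Each receiver occurs at most $\Delta$ times, and $\sum_ra_r=K(1-\tau)$. Hence
\[
\sum_{u,j}w_{u,j}\sum_{r\sim u\text{ in }G'}\bar\phi(s_j(r))\leq\Delta\Phi K(1-\tau)+\Delta\sum_{u,j}w_{u,j}\bar\phi(\sigma_j(u)).
\]
Pad each inner sum on the left to $\Delta$ terms with copies of $\bar\phi(0)=\Phi$. Since $\sum_jw_{u,j}\leq1$, this adds at most $\Phi\theta\Delta K$.

In a padded sum, set aside the term of the parent $\pi_j(u)$, or any term if the parent is absent. That term is at least $\bar\phi(\sigma_j(u))$. By~\eqref{eq:size}, the arguments of the other $D$ terms add up to at most $\sigma_j(u)-1$. By convexity, those terms add up to at least $D\bar\phi((\sigma_j(u)-1)/D)$. Therefore
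\[
D\sum_{u,j}w_{u,j}\,\psi(\sigma_j(u))\leq\Delta\Phi K(1-\tau+\theta).
\]
On a finite range of integers, $\psi$ is a nonnegative combination of indicators of intervals $[0,s]$. So~\eqref{eq:rate} gives
\[
\sum_{u,j}w_{u,j}\,\psi(\sigma_j(u))\geq\sum_{j\in\cJ^0}d_j\,\psi(s_j(r_j))\geq\sum_{j\in\cJ^0}d_j\,\psi(|\cT_j|).\qedhere
\]
\end{proof}

\subsection{The optimal tradeoff}

\begin{thm}\label{thm:load}
Let $\Delta\geq2$. Every $\Delta$-regular network $G$ satisfies $\tbh(G,B)\geq\tau^*_\Delta(B)$ for all $B\geq0$. If $B_k\leq B\leq B_{k+1}$ and the girth of $G$ is at least $2b_{k+1}$, then
\begin{equation}
\tbh(G,B)=\tau^*_\Delta(B).
\end{equation}
\end{thm}
\begin{proof}
By K\"onig's theorem, the links of a bipartite graph with degrees at most $\Delta$ can be partitioned into $\Delta$ matchings. For a $\Delta$-regular graph these are perfect. Lemma~\ref{lem:scheme} with $m=\Delta$ and $\iota=1$ gives each part $1/(\Delta k+D)$ DoF. This achieves $\tau_k$ with load at most $B_k$, and time sharing gives the inner bound.

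For the converse, let $L=b_{k+1}$ and $\cJ^0=\{j:|\cT_j|<L\}$. Each of these parts has a forest $G_j$. Let $\psi(s)=\max\{L-s,0\}$, and let $\phi$ interpolate linearly between the values
\[
\phi(b_i)=\sum_{l=1}^i(L-b_l),\qquad 0\leq i\leq k+1,
\]
and stay constant afterwards. Its successive slopes are $(L-b_i)/D^{i-1}$, so it is concave and nondecreasing. Its final value is $\Phi=\phi(b_k)=\phi(b_{k+1})$.

For $1\leq i\leq k$, the map $s\mapsto(s-1)/D$ sends $[b_i,b_{i+1}]$ onto $[b_{i-1},b_i]$. Hence $\phi(s)-\phi((s-1)/D)$ is affine on $[b_i,b_{i+1}]$. It equals $L-s$ at both ends, and so throughout. Lemma~\ref{lem:sum} applies with $\theta=0$. Since $L-|\cT_j|\leq0$ outside $\cJ^0$, we obtain
\begin{equation}\label{eq:line}
L\tau-B\leq\frac{\Delta}{D}\,\Phi\,(1-\tau).
\end{equation}
At $(B_i,\tau_i)$ with $i\in\{k,k+1\}$, both sides equal $\Delta\Phi/(\Delta i+D)$. So~\eqref{eq:line} says that $\tau$ lies on or below the line through these two points.
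\end{proof}

We next bound the largest transmit set instead of the load.

\begin{thm}\label{thm:order}
Let $G$ be $\Delta$-regular with girth greater than $2M$, and let $k=\lfloor g(M)\rfloor$. Then
\begin{equation}\label{eq:order}
\frac{k}{k+1}\leq\tau(G,M)\leq\tsp(G,M)\leq\frac{\Delta g(M)}{\Delta g(M)+D}.
\end{equation}
If $M=b_k$, the last inequality is an equality for every such $G$. For every $\Delta$ and $M$, there are $\Delta$-regular networks of arbitrarily large girth on which zero-forcing with an unsplit assignment attains the upper bound.
\end{thm}
\begin{proof}
Lemma~\ref{lem:scheme} with $m=1$ gives the lower bound. With $m=\Delta$, it attains the upper bound when $M=b_k$.

For the upper bound, use Lemma~\ref{lem:sum} with $\cJ^0=\cJ$, $\phi=\min\{g,g(M)\}$ and $\psi=1$, as permitted by~\eqref{eq:g}. For any network of girth greater than $2M$ with a subgraph $G'$ as in that lemma, we get
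\begin{equation}\label{eq:theta}
\tsp(G,M)\leq(1+\theta)\frac{\Delta g(M)}{\Delta g(M)+D}.
\end{equation}
Here $\theta=0$.

It remains to construct the extremal networks. For $s\in[M]$, write $s-1$ as a sum of $D$ integers that differ by at most one, and let $\mu(s,s')$ be the number of them equal to $s'$. The breakpoints of $g$ are integers, so~\eqref{eq:g} gives
\[
\sum_{s'}\mu(s,s')g(s')=D\bigl(g(s)-1\bigr).
\]
Choose $n_M>0$ so that the following equations define integers $n_{M-1},\ldots,n_0$:
\begin{equation}\label{eq:balance}
Dn_{s'}=\sum_{s>s'}n_s\mu(s,s')\quad(1\leq s'<M),\qquad \Delta n_0=\sum_{s\geq1}n_s\mu(s,0).
\end{equation}
Adding these equations gives $\Delta n_0=Dn_M$. Adding them with the weights $g(s')$ gives $\sum_{s\geq1}n_s=g(M)n_M$.

Take $n_s$ receivers of each type $s$, and link each receiver of positive type to a home transmitter of its own. If the type is $s$, give that transmitter $\mu(s,s')$ further links to receivers of type $s'$, for each $s'$. By~\eqref{eq:balance}, this can be done so that all receivers of type below $M$ get degree $\Delta$. Add $n_0$ silent transmitters, whose $\Delta n_0=Dn_M$ links fill up the receivers of type $M$. The result is a $\Delta$-regular bipartite multigraph. Since free groups are residually finite, it has finite covering graphs of arbitrarily large girth. Take one, and lift the types and the home transmitters.

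By induction on $s$, a receiver of type $s\geq1$ has a beam on at most $s$ transmitters that reaches it and no other receiver of positive type. Indeed, send from its home transmitter, and subtract suitable multiples of the beams of the other receivers of positive type that this transmitter reaches. Their types add up to $s-1$. So every receiver of positive type gets one DoF, and these receivers form a fraction $g(M)/(g(M)+D/\Delta)$ of the network.
\end{proof}

\begin{cor}\label{cor:random}
Fix $\Delta\geq2$, and let $G$ be a uniformly random $\Delta$-regular network. As $K\to\infty$, for every $B$ and $k$,
\[
\tbh(G,B)\to\tau^*_\Delta(B)\quad\text{and}\quad\tsp(G,b_k)\to\tau_k\qquad\text{in probability.}
\]
\end{cor}
\begin{proof}
The inner bounds hold for every $G$. The number of cycles of $G$ below any fixed length is bounded in probability~\cite{MWW}. Choose a receiver on each short cycle, delete its links, and treat its message as shared randomness. This costs $o(K)$ DoF. The two converse proofs apply to the remaining network with $\theta=o(1)$.
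\end{proof}

Thus $\tau^*_\Delta$ is the best guarantee that holds for all $\Delta$-regular networks, and a typical network offers no more. For $\Delta=2$ we have $g(M)=M$, and we recover the values $\frac{2M}{2M+1}$ and $\frac{4B-1}{4B}$ of~\cite{EAV,EV}. For $\Delta\geq3$ we have $\log B_k\sim k\log D$, so
\begin{equation}
1-\tau^*_\Delta(B)\sim\frac{\Delta-1}{\Delta}\cdot\frac{\log(\Delta-1)}{\log B}\qquad(B\to\infty).
\end{equation}
The load needed to come within $\epsilon$ of interference-free communication is therefore exponential in $1/\epsilon$. Table~\ref{tab} lists some values obtained from~\eqref{eq:line}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Per user DoF & $\Delta=2$ & $\Delta=3$ & $\Delta=4$\\
\hline\hline
$0.75$ & $1$ & $1.5$ & $2.75$\\
\hline
$0.90$ & $2.5$ & $18$ & $181.7$\\
\hline
$0.95$ & $5$ & $1022.9$ & $\approx3.6\times10^5$\\
\hline
\end{tabular}
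\caption{Minimum backhaul load in a large random $\Delta$-regular network.}
\label{tab}
\end{table}

\section{Dynamic Networks}\label{sec:dynamic}
We now allow erasures, and write $q=1-p$. All schemes in this section use unsplit assignments. We first note that erasures leave a network of large degree nearly regular.

\begin{lem}\label{lem:trim}
Let $G$ be $m$-regular, and let $\Delta'=\lceil qm\rceil$ with $qm\geq1$. Then $G_p$ has a subgraph with degrees at most $\Delta'$ and $(1-\theta)\Delta'K$ links, where $\mathbb E\,\theta\leq2/\sqrt{qm}$. It also has a matching of size at least $(1-\theta)K$.
\end{lem}
\begin{proof}
At each node, delete the links in excess of $\Delta'$. A degree has mean $qm$ and variance at most $qm$, so its expected excess is at most $\frac12\sqrt{qm}$. On average, at least $K(qm-\sqrt{qm})$ links remain. Thus $\mathbb E\,\theta\leq(1+\sqrt{qm})/(1+qm)\leq2/\sqrt{qm}$. The matching is given by K\"onig's theorem.
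\end{proof}

\subsection{Networks without short cycles}
For the linear network, no assignment is optimal for all $p$~\cite{SKE}. This conflict disappears when the degree is large.

\begin{thm}\label{thm:stair}
Fix $k\geq1$. Let $\Delta\to\infty$, and let $M=M(\Delta)$ satisfy
\begin{equation}\label{eq:window}
M/\Delta^{k-1}\to\infty,\qquad M/\Delta^k\to0.
\end{equation}
Let $G$ be any $\Delta$-regular network of girth greater than $2M$. Then, for every fixed $0\leq p<1$,
\begin{equation}
\lim\tau_p(G,M)=\lim\mathbb E\,\tsp(G_p,M)=\frac{k}{k+1}.
\end{equation}
The limit is attained by a sequence of assignments that does not depend on $p$.
\end{thm}
\begin{proof}
For the converse, apply Lemma~\ref{lem:trim} with $m=\Delta$, and then apply~\eqref{eq:theta} to $G_p$ with $\Delta'=\lceil q\Delta\rceil$ in place of $\Delta$. We have $\mathbb E\,\theta\to0$, and concavity gives $g_{\Delta'}(M)\leq k+M/(\Delta'-1)^k\to k$. Hence $\limsup\mathbb E\,\tsp(G_p,M)\leq\frac{k}{k+1}$.

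For the inner bound, let $m=\lfloor(M/b_k)^{1/k}\rfloor$. By~\eqref{eq:window}, $m\to\infty$, and $m\leq\Delta$ for large $\Delta$. Let $G^0$ be a union of $m$ disjoint perfect matchings of $G$. Put $\hat{\cT}(r,0)=\emptyset$ and
\[
\hat{\cT}(r,l)=\bigcup_{u\sim r\text{ in }G^0}\Bigl(\{u\}\cup\bigcup_{r'\sim u\text{ in }G,\ r'\neq r}\hat{\cT}(r',l-1)\Bigr).
\]
By induction, $|\hat{\cT}(r,l)|\leq m^lb_l$. Assign the message of $r$ to $\hat{\cT}(r,k)$, which has size at most $M$.

By Lemma~\ref{lem:trim}, the surviving links of $G^0$ contain a matching that covers, on average, a fraction at least $1-2/\sqrt{qm}$ of the users. Switch off all unmatched nodes, and apply Lemma~\ref{lem:scheme} to the remaining network with this single matching. The transmit sets~\eqref{eq:sets} are contained in the sets $\hat{\cT}(r,k)$. So each matched user gets at least $\frac{k}{k+1}$ DoF.
\end{proof}

\subsection{Fully connected networks}
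In the rest of the paper $G$ is the complete bipartite graph, so $G_p$ is a random graph. We allow the assignment to depend on $G_p$, which makes the converses stronger. If few links survive, the same staircase appears.

\begin{thm}\label{thm:sparse}
Let $p=1-\Delta/K$ for an integer $\Delta$, and let $M=M(\Delta)$ satisfy~\eqref{eq:window}. Then
\[
\lim_{\Delta\to\infty}\limsup_{K\to\infty}\Bigl|\mathbb E\,\tau(G_p,M)-\frac{k}{k+1}\Bigr|=0,
\]
and the same holds for $\tsp$.
\end{thm}
\begin{proof}
Use Lemma~\ref{lem:trim} with $m=K$, so that $\Delta'=\Delta$ and $\mathbb E\,\theta\leq2/\sqrt\Delta$. The expected number of cycles of length at most $2M$ is at most $\sum_{l\leq M}\Delta^{2l}$, whatever $K$ is. Remove them as in Corollary~\ref{cor:random}. The converse then follows from~\eqref{eq:theta}, as in Theorem~\ref{thm:stair}.

For the inner bound, take the matching of Lemma~\ref{lem:trim}. Discard the pairs whose transmitter has more than $2\Delta$ links. By Chebyshev's inequality, there are at most $K/\Delta$ of them on average. Lemma~\ref{lem:scheme} gives each remaining pair at least $\frac{k}{k+1}$ DoF, with transmit sets of size at most $k(2\Delta)^{k-1}$. This is at most $M$ for large $\Delta$.
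\end{proof}

For fixed $p$, the network is full of short cycles and Lemma~\ref{lem:tree} does not apply. We use instead that almost every receiver hears some transmitter while missing nearly all those that could cancel its signal.

\begin{thm}\label{thm:dense}
Fix $0<p<1$ and $M\geq1$. As $K\to\infty$,
\[
\tau(G_p,M)\to\tfrac12\qquad\text{in probability.}
\]
In particular, $\limsup_{K\to\infty}\tau_p(G,M)\leq\frac12$.
\end{thm}
\begin{proof}
The inner bound follows from Lemma~\ref{lem:trim} and the case $m=k=1$ of Lemma~\ref{lem:scheme}. For the converse, fix $0<\epsilon<\frac13$, and choose the constants
\[
\ell=\lceil M/\epsilon\rceil,\qquad\kappa=\ell M+1,\qquad m=\lceil\kappa/\epsilon\rceil,
\]
together with an integer $\beta$ such that $(1-qp^{m\kappa})^\beta\leq\epsilon/2$.

\emph{A property of the topology.} Consider disjoint sets $A_1,\ldots,A_\beta$ of at most $m\kappa$ transmitters each, with marked elements $u_i\in A_i$. Call a receiver $r$ \emph{good} if $\cN_r\cap A_i=\{u_i\}$ for some $i$. Receivers fail to be good independently, each with probability at most $\epsilon/2$. By the Chernoff bound, the probability that more than $\epsilon K$ of them fail is exponentially small in $K$. There are only polynomially many choices of the $A_i$ and $u_i$. So, with probability tending to one, at most $\epsilon K$ receivers fail for every choice. Fix such a topology.

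\emph{The total DoF.} Take any unsplit assignment of cooperation order at most $M$, and an achievable DoF vector with per user DoF $\tau$. Let $\omega_u=f_u(\cJ)$. Properties (a)--(c) of Lemma~\ref{lem:info} give
\[
K\tau\leq f_{[K]}(\cJ)\leq\sum_u\omega_u.
\]
Call a transmitter \emph{light} if it holds at most $\ell$ messages. At most $\epsilon K$ transmitters are not light. Let $\omega$ be the $\lceil\epsilon K\rceil$-th largest value of $\omega_u$ among the light ones. Then
\begin{equation}\label{eq:dense}
\tau\leq\omega+2\epsilon.
\end{equation}

\emph{Choice of transmitters.} For a light $u$, the set $Q_u=\{u\}\cup\bigcup_{j\in\cC_u}\cT_j$ has at most $\kappa$ elements. Since $u\in Q_u$, a given set equals $Q_u$ for at most $\kappa$ transmitters. The sunflower lemma~\cite{ER} states that a sufficiently large family of distinct sets of bounded size contains any prescribed number of sets whose pairwise intersections all coincide. So, for $K$ larger than a constant, we find $m\beta+\kappa$ light transmitters with $\omega_u\geq\omega$ whose sets $Q_u$ pairwise intersect in one set $Q$, with $|Q|\leq\kappa$.

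Keep $m\beta$ of these transmitters that are not in $Q$. No two of them share a message, because they would then both lie in $Q$. Divide them into groups $U_1,\ldots,U_\beta$ of size $m$, and put
\[
A_i=\bigcup_{u\in U_i}(Q_u\setminus Q),\qquad J_i=\bigcup_{u\in U_i}\cC_u.
\]
The $A_i$ are disjoint and have size at most $m\kappa$. By (a) and (b),
\[
\sum_{u\in U_i}\bigl[f_{Q\cup\{u\}}(J_i)-f_Q(J_i)\bigr]\geq f_{Q\cup U_i}(J_i)-f_Q(J_i)\geq m\omega-\kappa.
\]
Hence some $u_i\in U_i$ satisfies $f_{Q\cup\{u_i\}}(J_i)-f_Q(J_i)\geq\omega-\epsilon$.

\emph{The interference.} Let $r$ be a good receiver whose own message lies in none of the sets $J_i$. Choose $i$ with $\cN_r\cap A_i=\{u_i\}$, and let $S=\cN_r\setminus\{u_i\}$. The transmitters in $S\setminus Q$ hold no message of $J_i$, so by (a) and (b) adding them to a set does not change its value at $J_i$. Property (d) and submodularity now give
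\begin{align*}
a_r&\geq f_{S\cup\{u_i\}}(J_i)-f_S(J_i)\\
&\geq f_{S\cup Q\cup\{u_i\}}(J_i)-f_{S\cup Q}(J_i)\\
&=f_{Q\cup\{u_i\}}(J_i)-f_Q(J_i)\geq\omega-\epsilon.
\end{align*}
For large $K$, this holds for all but $\epsilon K+m\beta\ell\leq2\epsilon K$ receivers. Thus $1-\tau=\frac1K\sum_ra_r\geq\omega-3\epsilon$. With~\eqref{eq:dense}, we get $\tau\leq\frac12+\frac52\epsilon$.
\end{proof}

\begin{remk}
At $p=\frac12$ all topologies are equally likely, so Theorem~\ref{thm:dense} is a statement about almost all interference networks. It does not settle the question of~\cite{EAV} in its original form, which is the case $p=0$. Our converses hold for any nonzero bounded coefficients, and no converse of that kind can cover $p=0$. Indeed, if $\Pi$ is the cyclic shift matrix, then $(I+\frac12\Pi)^{-1}$ has no zero entry, yet this channel gives one DoF per user with $M=2$.
\end{remk}

\section{Conclusion}\label{sec:conclusion}
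We determined the exact tradeoff between backhaul load and DoF, with message splitting, for regular networks without short cycles and for random regular networks. Wyner's network turns out to be the exception: with a third link per node, approaching one DoF per user takes an exponentially growing load. In sparse dynamic networks of large degree, each factor of $\Delta$ in the cooperation order buys one step of the sequence $\frac12,\frac23,\frac34,\ldots$ In dense ones, a bounded cooperation order stays on the first step.

Besides the fully connected network without erasures, two questions about a fixed degree $\Delta$ are left open. One is the exact value of $\tsp(G,M)$ for a random network when $M$ lies strictly between $b_k$ and $b_{k+1}$. The other is the exact cost of forbidding message splitting, which by Theorem~\ref{thm:order} is less than $1/(\Delta k)$ at $M=b_k$.

\end{document}
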